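\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mytheor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{quest}{Question}[section]
\newtheorem{exampl}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tB}{\mathbb{B}}
\newcommand{\aA}{\mathbf{A}}
\newcommand{\acts}{\curvearrowright}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\fo}{fo}
\DeclareMathOperator{\sgn}{sgn}

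\begin{document}

\title{The invariant random solution property is either automatic or equivalent to amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alpeev proved that a countable group is amenable iff each of its invariant random partial orders extends to an invariant random total order. We determine which constraint problems behave in this way. For every finite constraint language, satisfiable invariant random instances have invariant random solutions either over all countable groups or over the amenable ones only. We find the algebraic condition that separates the two cases and prove that it is decidable. We also classify the languages definable in the order of the rationals, of which order extension is one case.
\end{abstract}

\section{Introduction}

A {\em constraint problem} is described by the following data:
\begin{enumerate}
\item a {\em template} $\tA$, that is a non-empty finite set $A$ with finitely many relations $R_j \subset A^{n_j}$;
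\item an {\em instance} on a countable set $V$ of variables, that is a set $I$ of {\em constraints}, which are formal expressions $R_j(v_1,\ldots,v_{n_j})$ with $v_i \in V$.
\end{enumerate}
A {\em solution} is a map $s: V \to A$ that makes every constraint true. We write $\Sol(I) \subset A^V$ for the compact set of solutions, and call $I$ {\em satisfiable} if this set is non-empty. The {\em degree} of a variable is the number of constraints in which it occurs. Graph colouring, Boolean satisfiability and linear equations over finite fields all take this form.

If a countable group $G$ acts on $V$, then it acts on instances and, by $(gs)(v) = s(g^{-1}v)$, on solutions.

\begin{deff}
An {\em invariant random instance} is a $G$-invariant Borel probability measure $\nu$ on the space of satisfiable instances on $V$. An {\em invariant random solution} of $\nu$ is a $G$-invariant Borel probability measure on the pairs $(I,s)$ with $s \in \Sol(I)$ whose first marginal is $\nu$. The group $G$ has the {\em $\tA$-solution property} if every invariant random instance, on every countable $G$-set, has an invariant random solution.
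\end{deff}

Amenable groups have this property for every template (Lemma \ref{lem: amenable}). For other groups the answer depends on the template.

\begin{exampl}\label{ex: basic}
The solutions of a satisfiable linear system over a finite field form a coset of a compact group, which carries the Haar measure. A satisfiable Horn formula has a least solution. So in these two cases all groups have the solution property.

The template of 2-SAT is $\{0,1\}$ with the four relations ``$x=a$ or $y=b$''. Take one variable for each directed edge of the Cayley tree of the free group $F_2$. Require that every edge gets exactly one direction and that at most one edge leaves each vertex. The solutions correspond to the vertices and the ends of the tree, so they carry no invariant probability measure.
\end{exampl}

The question was first studied for the infinite template $(\Q,<)$, where it asks whether invariant random partial orders extend to invariant random total orders. They do on amenable groups, see \cite{St78}, \cite{AMR21}. Glasner, Lin and Meyerovitch \cite{GLM22} found a counterexample on $\mathrm{SL}_3(\Z)$, and Alpeev settled the general case.

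\begin{theor}[Alpeev \cite{Al22}]\label{thm: alpeev}
Every countable non-amenable group carries an invariant random partial order with no invariant random total extension.
\end{theor}

General frameworks for such invariant random expansions were set up by Jahel and Joseph \cite{JJ23} and by Wolman \cite{Wo25}. One would like to know what makes order extension detect amenability while linear equations do not, and to be able to tell for any given problem which way it goes. We answer this for all finite templates. Two notions are needed.

A $k$-ary {\em polymorphism} of $\tA$ is a map $t: A^k \to A$ that, applied coordinatewise to $k$ tuples from a relation $R_j$, returns a tuple from $R_j$. Let $\Pol_k(\tA)$ be the finite set of these maps, and let $[k] = \{1,\ldots,k\}$. For $\pi: [k] \to [l]$, the {\em minor} $t^\pi \in \Pol_l(\tA)$ is given by $t^\pi(a) = t(a \circ \pi)$.

\begin{deff}
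A {\em Haar system} for $\tA$ is a sequence of probability measures $\theta_k$ on $\Pol_k(\tA)$, $k \geq 1$, such that $t \mapsto t^\pi$ sends $\theta_k$ to $\theta_l$ for every surjection $\pi: [k] \to [l]$.
\end{deff}

This is a random version of the totally symmetric polymorphisms of \cite{FV98}, \cite{DP99}. For linear equations, $\theta_k$ is the law of a uniformly random affine combination of $k$ arguments.

Let $\tA^\circ$ be the {\em core} of $\tA$, that is a retract of the smallest size. Let $\aA$ be the algebra on the underlying set of $\tA^\circ$ whose operations are the polymorphisms of $\tA^\circ$ that are {\em idempotent}: $t(x,\ldots,x) = x$. A {\em factor} of $\aA$ is a quotient of a subalgebra. Subalgebras are always non-empty, and a subalgebra of a product is {\em subdirect} if it projects onto every coordinate.

\begin{deff}
Let $B$ be a factor of $\aA$.
\begin{enumerate}
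\item A {\em central relation} on $B$ is a subdirect subalgebra $R \subsetneq B^2$ that contains $\{c\} \times B$ for some $c \in B$.
\item A subalgebra $S \subset B$ is {\em unavoidable} if, for every $n$, every subdirect subalgebra of $B^n$ meets $S^n$.
\item $B$ is an {\em obstruction} if it has a central relation and no proper unavoidable subalgebra.
\end{enumerate}
\end{deff}

Informally, the central relation plays the role of a disjunction, and the relations that avoid subalgebras play the role of a negation. For 2-SAT these are $x \leq y$ and $x \neq y$. We can now state the classification.

\begin{mytheor}\label{thm: main}
For a template $\tA$ the following are equivalent:
\begin{enumerate}
\item every countable group has the $\tA$-solution property;
\item at least one countable non-amenable group has the $\tA$-solution property;
\item $\tA$ has a Haar system;
\item no factor of $\aA$ is an obstruction.
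\end{enumerate}
If these hold, then there is a Borel map that assigns to every satisfiable instance $I$ on $V$ a probability measure on $\Sol(I)$ and commutes with all permutations of $V$. If they fail, then every countable non-amenable group $G$ has an invariant random instance of bounded degree on $V = G$ with no invariant random solution.
\end{mytheor}

\begin{cor}
If $\aA$ has an obstruction, then a countable group has the $\tA$-solution property iff it is amenable.
\end{cor}

Unavoidability quantifies over all $n$. Nevertheless the classification is effective.

\begin{mytheor}\label{thm: decidable}
There is an algorithm that decides whether a given template satisfies the conditions of Theorem \ref{thm: main}.
\end{mytheor}

In familiar classes of templates the criterion becomes explicit. A {\em Mal'tsev operation} is a ternary operation with $m(x,y,y) = m(y,y,x) = x$.

\begin{cor}\label{cor: classes}
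Let $G$ be a countable non-amenable group.
\begin{enumerate}
\item If $\tA$ has a Mal'tsev polymorphism, then $G$ has the $\tA$-solution property.
\item If $A = \{0,1\}$, then $G$ has the $\tA$-solution property iff $\tA$ is preserved by a constant, by $\min$, by $\max$ or by $x+y+z \bmod 2$.
\item If $\tA$ is an undirected graph, then $G$ has the $\tA$-solution property iff $\tA$ is bipartite or has a loop.
\end{enumerate}
\end{cor}

One might expect 2-SAT to be the only source of failure. Example \ref{ex: sign} shows that it is not.

Polymorphisms have been used before to classify infinite constraint problems. Thornton \cite{Th22} studied Borel solutions. K\'atay, T\'oth and Vidny\'anszky \cite{KTV23} and Tardif \cite{Ta25} studied the amount of choice needed to solve infinite instances, and found dividing lines given by cyclic and by totally symmetric polymorphisms, respectively. The line in Theorem \ref{thm: main} differs from both, since linear equations and Horn formulas lie on one side of it and 2-SAT on the other. It also differs from the line of the Bulatov--Zhuk dichotomy \cite{Bu17}, \cite{Zh20}, which our proof does not use.

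The proof of Theorem \ref{thm: main} starts in Section \ref{sec: free} with a single universal instance, built on the Cantor set, whose invariant random solutions give Haar systems. It yields a counterexample on $F_2$ whenever there is no Haar system. In Section \ref{sec: nonamenable} we carry it to all non-amenable groups by the Gaboriau--Lyons theorem, following the scheme of \cite{Al22}. The main work is in Sections \ref{sec: algebras} and \ref{sec: obstructions}. A Haar system puts a measure on every finite algebra built from $\aA$, and these measures cannot exist in the presence of an obstruction. When there is no obstruction, we solve an arbitrary instance by a bounded number of rounds, each of which shrinks the domains of many variables at once without breaking any symmetry.

Finally, we return to orders. A {\em temporal template} is the set $\Q$ with finitely many relations that are invariant under increasing bijections of $\Q$. Here a solution means the total preorder on $V$ induced by a satisfying map $V \to \Q$, so solutions again form a compact space, and the solution property is defined as before. Combining Theorems \ref{thm: alpeev} and \ref{thm: main} with results of Bodirsky and K\'ara, we obtain in Section \ref{sec: orders} the following.

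\begin{mytheor}\label{thm: temporal}
Let $\tB$ be a temporal template. All countable groups have the $\tB$-solution property in the following two cases:
\begin{enumerate}
\item $\tB$ has a constant polymorphism;
\item the relations of $\tB$ are invariant under all permutations of $\Q$, and $\tB$ has an injective binary polymorphism.
\end{enumerate}
In all other cases, a countable group has the $\tB$-solution property iff it is amenable.
\end{mytheor}

In the same section we show that non-extendable orders lift along epimorphisms, which answers the first question of \cite{Al22}. The second question of that paper concerns deterministic orders, and we do not settle it. Its analogue for finite templates is also left open, apart from groups that contain $F_2$ (Remark \ref{rem: deterministic}).

\begin{quest}
Suppose that $\aA$ has an obstruction. Which groups admit a satisfiable invariant instance $I$, not a random one, such that $\Sol(I)$ carries no invariant probability measure?
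\end{quest}

\section{Preliminaries}

Instances on $V$ are subsets of a countable set, so they form a compact metrizable space. The pairs $(I,s)$ with $s \in \Sol(I)$ form a closed subset of its product with $A^V$. Hence the satisfiable instances form a closed set as well.

We describe a closed set $R \subset A^V$ by its projections $R_W \subset A^W$ to the finite sets $W \subset V$, and this defines the Borel structure on closed sets. By compactness, $w \in \Sol(I)_W$ iff $w$ extends to a solution of every finite part of $I$. So the map $I \mapsto \Sol(I)$ is Borel.

We will use the following standard fact several times. Suppose that $\xi$ is an invariant random object and that $I$ is an equivariant Borel function of $\xi$. Then any invariant random solution $(I,s)$ can be coupled with $\xi$ so that the triple $(\xi,I,s)$ has an invariant law: take $\xi$ and $s$ conditionally independent given $I$.

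\begin{lem}\label{lem: amenable}
A countable amenable group has the solution property for every finite or temporal template.
\end{lem}
\begin{proof}
We argue as for orders in \cite{AMR21}. The probability measures on pairs $(I,s)$, $s \in \Sol(I)$, with first marginal $\nu$ form a compact convex $G$-invariant set. It is non-empty, because the lexicographically least solution is a Borel function of $I$. By amenability it contains a fixed point.
\end{proof}

\section{Without a Haar system the free group has no solution property}\label{sec: free}

Let $\Omega = \{0,1\}^\N$, and let $\Lambda$ be Thompson's group of all homeomorphisms of $\Omega$ given by finitely many prefix replacements. It is finitely generated \cite{CFP96}. For every $k$ it acts transitively on the continuous surjections $\Omega \to [k]$. Indeed, given two of them, we can subdivide their corresponding fibers into equal numbers of cylinders.

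Let $U$ be the countable set of continuous maps $\Omega \to A$. The group $\Lambda$ acts on $U$ by $\lambda\varphi = \varphi \circ \lambda^{-1}$. The orbit of a map is determined by its image, so there are fewer than $2^{|A|}$ orbits. Let $I_\Omega$ be the instance on $U$ that consists of all constraints $R_j(\varphi_1,\ldots,\varphi_{n_j})$ such that
\[
(\varphi_1(\omega),\ldots,\varphi_{n_j}(\omega)) \in R_j \quad \text{for every } \omega \in \Omega .
\]
It is $\Lambda$-invariant, and evaluation at any point of $\Omega$ is a solution.

\begin{lem}\label{lem: cantor}
If $\Sol(I_\Omega)$ carries a $\Lambda$-invariant probability measure, then $\tA$ has a Haar system.
\end{lem}
\begin{proof}
For a solution $s$ and a continuous surjection $p: \Omega \to [k]$, put $s_p(a) = s(a \circ p)$ for $a \in A^k$. By the definition of $I_\Omega$ we have $s_p \in \Pol_k(\tA)$. For $\lambda \in \Lambda$ and a surjection $\pi: [k] \to [l]$,
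\[
(\lambda s)_p = s_{p \circ \lambda}, \qquad (s_p)^\pi = s_{\pi \circ p}.
\]
Let $s$ be random with an invariant law. By the first identity and transitivity, the law $\theta_k$ of $s_p$ depends only on $k$. By the second, $(\theta_k)$ is a Haar system.
\end{proof}

\begin{prop}\label{prop: free}
Suppose that $\tA$ has no Haar system. Then there are a finite index subgroup $H$ of $F_2$ and a satisfiable $H$-invariant instance $J$ of bounded degree on $F_2$ such that $\Sol(J)$ carries no $H$-invariant probability measure.
\end{prop}
\begin{proof}
Choose $m$ larger than both $2^{|A|}$ and the number of generators of $\Lambda$, and let $H$ be a subgroup of index $m$ in $F_2$. It is free of rank $m+1$, so it maps onto $\Lambda$ and thereby acts on $U$. The left action of $H$ on $F_2$ is free and has $m$ orbits. Hence there is an $H$-equivariant surjection $q: F_2 \to U$. Let $\tilde I$ consist of all constraints on $F_2$ that $q$ sends into $I_\Omega$. This instance is $H$-invariant and satisfiable.

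Fix a linear order on $A$. For $\tilde s \in \Sol(\tilde I)$ put
\[
s(\varphi) = \min\{\tilde s(f) \mid q(f) = \varphi\}.
\]
Every constraint of $I_\Omega$ lifts to a constraint of $\tilde I$ on variables at which these minima are attained, so $s \in \Sol(I_\Omega)$. The map $\tilde s \mapsto s$ is Borel and equivariant. By Lemma \ref{lem: cantor}, $\Sol(\tilde I)$ carries no $H$-invariant probability measure.

The $H$-invariant probability measures on $A^{F_2}$ form a compact set, and those under which a given constraint holds almost surely form a closed subset. So there are finitely many constraints of $\tilde I$ that cannot all hold almost surely under an $H$-invariant measure. Let $J$ be the union of their $H$-orbits. It has bounded degree because $H$ acts freely.
\end{proof}

\begin{cor}\label{cor: free}
If $\tA$ has no Haar system, then $F_2$ has an invariant random instance of bounded degree on $V = F_2$ with no invariant random solution.
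\end{cor}
\begin{proof}
Take the uniform measure on the finitely many translates of $J$. An invariant random solution, conditioned on the instance being $J$, would be an $H$-invariant measure on $\Sol(J)$.
\end{proof}

\begin{rem}\label{rem: deterministic}
If $G$ contains $F_2$, no randomness is needed. Take the induced $G$-set $G \times_H F_2$, and put a copy of $J$ over each coset of $H$. A $G$-invariant measure on the solutions would restrict to an $H$-invariant measure on $\Sol(J)$.
\end{rem}

\section{Passing to non-amenable groups}\label{sec: nonamenable}

The argument of this section is the one used for orders in \cite{Al22}, written for instances.

\begin{theor}[Gaboriau--Lyons \cite{GL09}]
Let $G$ be a countable non-amenable group. There is an essentially free measure preserving action of $F_2$ on the Bernoulli shift $X = [0,1]^G$, with the product Lebesgue measure, whose orbits are contained in the orbits of $G$ almost everywhere.
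\end{theor}

\begin{prop}\label{prop: nonamenable}
If $\tA$ has no Haar system, then every countable non-amenable group $G$ has an invariant random instance of bounded degree on $V = G$ with no invariant random solution.
\end{prop}
\begin{proof}
Write $f * x$ for the action of $F_2$ on $X$. After removing an invariant null set, both actions are free and the inclusion of orbits holds everywhere. For $x \in X$ and $g \in G$ define an injective {\em chart} $c_{x,g}: F_2 \to G$ by
\[
c_{x,g}(f)^{-1} x = f^{-1} * (g^{-1}x).
\]
It follows from the definition that
\begin{equation}\label{eq: charts}
c_{hx,hg} = h\, c_{x,g}, \qquad c_{x,g'}(f) = c_{x,g}(f_0 f) \ \text{ when } g' = c_{x,g}(f_0).
\end{equation}
So for each $x$ the images of the charts partition $G$, and two charts with the same image differ by a left translation of $F_2$.

Let $\nu$ be the random instance of Corollary \ref{cor: free}. Sample $x \in X$, and use the charts to place an independent sample of $\nu$ on each part of the partition. Call the resulting instance $I$. Since $\nu$ is invariant, its conditional law given $x$ does not depend on the choice of charts. By \eqref{eq: charts} the law of $(x,I)$ is $G$-invariant. The instance $I$ is satisfiable and has bounded degree.

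Suppose that it has an invariant random solution. We get a $G$-invariant law on triples $(x,I,s)$. Let $\Phi(x,I,s)$ be the pull-back of $(I,s)$ along $c_{x,e}$. This is a random instance on $F_2$ with law $\nu$, together with a solution. Fix $f_0 \in F_2$ and put
\[
T(x,I,s) = c_{x,e}(f_0)^{-1} \cdot (x,I,s).
\]
On the first coordinate $T$ is the bijection $x \mapsto f_0^{-1} * x$. Thus $T$ is a bijection that is piecewise given by elements of $G$, and so it preserves the law of the triple. By \eqref{eq: charts}, $\Phi \circ T = f_0^{-1}\Phi$. Hence $\Phi$ is an invariant random solution of $\nu$, a contradiction.
\end{proof}

\section{Preliminaries on finite idempotent algebras}\label{sec: algebras}

In this section and the next, an {\em algebra} is a finite algebra obtained from $\aA$ by taking products, subalgebras and quotients. Every operation of $\aA$ acts on every algebra, and this action respects minors. Since the operations are idempotent, singletons and congruence classes are subalgebras. More generally, any non-empty relation defined from subalgebras by conjunction, existential quantification and substitution of constants is a subalgebra. An algebra with at least two elements is {\em simple} if its only congruences are equality and the full relation.

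The next two lemmas are variants of known facts that go back to Rosenberg \cite{Ro70}; see \cite{Zh20} and \cite{BBBKZ21} for related statements. We include the proofs.

\begin{lem}\label{lem: neighbours}
Let $B$ be a simple algebra with no central relation. Let $D$ be an algebra and $R \subset D \times B$ a subdirect subalgebra. Then either $R$ is the graph of a map $D \to B$, or $\{d\} \times B \subset R$ for some $d \in D$.
\end{lem}
\begin{proof}
Call a set $E \subset B$ {\em covered} if $\{d\} \times E \subset R$ for some $d$. We first claim that if all two-element sets are covered, then $B$ is covered. Otherwise, let $\{a_1,\ldots,a_k\}$ be an uncovered set of the smallest size, so that $k \geq 3$. Consider the subalgebra
\[
Q = \{(x,y) \in B^2 \mid \{x,y,a_3,\ldots,a_k\} \text{ is covered}\}.
\]
By the minimality of $k$ it contains the diagonal and $\{a_3\} \times B$. It does not contain $(a_1,a_2)$. So $Q$ is central, and this contradiction proves the claim.

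Now let $\tau = \{(x,y) \mid \{x,y\} \text{ is covered}\}$. This is a reflexive symmetric subalgebra of $B^2$. If $\tau$ is the diagonal, then $R$ is a graph. Otherwise its transitive closure is a congruence different from equality, so $\tau$ is a connected graph on $B$. Let $\ell$ be its diameter.

Suppose that $\ell \geq 2$. The relation ``the distance is at most $\ell-1$'' is then a proper subdirect subalgebra of $B^2$ in which any two elements have a common neighbour. The claim, applied to this relation in place of $R$, shows that it is central, which is impossible. Hence $\ell = 1$, and the claim applies to $R$.
\end{proof}

\begin{lem}\label{lem: uniform}
Let $B$ be a simple algebra with no central relation, and let $R \subset B^n$ be a subdirect subalgebra. The projection of $R$ to any set of coordinates sends the uniform measure on $R$ to the uniform measure on the image.
\end{lem}
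\begin{proof}
Let $R'$ be the projection of $R$ to the first $n-1$ coordinates. We prove by induction on $n$ that
\begin{enumerate}
\item either $R \to R'$ is a bijection, or $R = R' \times B$;
\item $R$ projects bijectively onto $B^K$ for some set $K$ of coordinates.
\end{enumerate}
The lemma follows from the first statement by forgetting coordinates one at a time, in any order.

Both statements are clear for $n = 1$. For the inductive step, identify $R'$ with $B^K$, so that $R$ becomes a subdirect subalgebra of $B^K \times B$. Suppose that $R \to R'$ is not a bijection. By Lemma \ref{lem: neighbours} the set $C = \{d \in B^K \mid \{d\} \times B \subset R\}$ is non-empty.

If $C \neq B^K$, then there are $d \in C$ and $d' \notin C$ that differ in a single coordinate $i$. Fix the other coordinates in $K$ to be those of $d$. What remains of $R$ is a subalgebra $Q \subset B^2$. Its first projection is onto, it contains $\{d_i\} \times B$, and it does not contain $\{d'_i\} \times B$. So $Q$ is central, a contradiction. Thus $R = R' \times B$. This proves the first statement, and the second follows from it.
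\end{proof}

\section{Haar systems and obstructions}\label{sec: obstructions}

We first show that a Haar system excludes obstructions.

\begin{lem}\label{lem: natural}
Suppose that $\tA$ has a Haar system. Then there is a probability measure $\mu_D$ on every algebra $D$ such that every surjective homomorphism $D \to D'$ sends $\mu_D$ to $\mu_{D'}$.
\end{lem}
\begin{proof}
Let $\rho: \tA \to \tA^\circ$ be a retraction. For a polymorphism $t$ of $\tA$, the map $\alpha_t(x) = \rho(t(x,\ldots,x))$ is an endomorphism of the core, and hence an automorphism. So the restriction of $\alpha_t^{-1} \circ \rho \circ t$ to the core is an operation of $\aA$. This construction commutes with minors, because $\alpha_{t^\pi} = \alpha_t$. We may therefore assume that the measures $\theta_k$ are supported on operations of $\aA$.

For a surjection $d: [k] \to D$, let $\mu_D$ be the law of $t(d_1,\ldots,d_k)$, where $t$ has law $\theta_k$. This does not depend on $d$. Indeed, $d = b \circ \pi$ for a fixed bijection $b: [l] \to D$ and a surjection $\pi: [k] \to [l]$, and $t(d) = t^\pi(b)$. If $\psi: D \to D'$ is a surjective homomorphism, then $\psi \circ d$ is a surjection and $\psi(t(d)) = t(\psi \circ d)$.
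\end{proof}

\begin{lem}\label{lem: decay}
In the setting of Lemma \ref{lem: natural}, let $S$ be a subalgebra of a factor $B$. If $S$ is not unavoidable, then $\mu_{B^N}(S^N) \to 0$ as $N \to \infty$.
\end{lem}
\begin{proof}
The numbers $p_N = \mu_{B^N}(S^N)$ do not increase, so $p_N - p_{N+1} \to 0$. Let $R \subset B^n$ be a subdirect subalgebra disjoint from $S^n$, and sample $(r,y)$ from $\mu_{R \times B^N}$. For each $i$, the map $(r,y) \mapsto (r_i,y)$ is a surjective homomorphism onto $B^{N+1}$. So the event that $y \in S^N$ and $r_i \notin S$ has probability $p_N - p_{N+1}$. Since some $r_i$ always lies outside $S$, we get $p_N \leq n(p_N - p_{N+1})$.
\end{proof}

\begin{prop}\label{prop: necessity}
If $\tA$ has a Haar system, then no factor of $\aA$ is an obstruction.
\end{prop}
\begin{proof}
Suppose that $B$ is an obstruction with a central relation $R$. The set $C = \{x \mid \{x\} \times B \subset R\}$ is a proper subalgebra of $B$. Consider the algebra
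\[
D_N = \{(x,y_1,\ldots,y_N) \in B^{N+1} \mid (x,y_i) \in R \text{ for all } i\}.
\]
Its projection to the coordinate $x$ is onto $B$, because $R$ is subdirect. Its projection to the other coordinates is onto $B^N$, because $C$ is non-empty. So under $\mu_{D_N}$ the element $x$ has law $\mu_B$, and $(y_1,\ldots,y_N)$ has law $\mu_{B^N}$.

If $x \notin C$, then all $y_i$ lie in the proper subalgebra $\{y \mid (x,y) \in R\}$. Therefore
\[
\mu_B(B \setminus C) \leq \sum_{S} \mu_{B^N}(S^N),
\]
where $S$ runs over the proper subalgebras of $B$. None of them is unavoidable, so the right-hand side tends to $0$ by Lemma \ref{lem: decay}. Thus $\mu_B(C) = 1$.

Now let $Q \subset B^n$ be any subdirect subalgebra. All marginals of $\mu_Q$ are equal to $\mu_B$, so $Q$ meets $C^n$. Hence $C$ is unavoidable, a contradiction.
\end{proof}

For the converse we construct the random solution directly. Shrinking domains to special subalgebras is a standard strategy in constraint satisfaction, see \cite{Zh20}. Here it has to be done for infinitely many variables at the same time and without any arbitrary choice.

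\begin{prop}\label{prop: sufficiency}
Suppose that no factor of $\aA$ is an obstruction. Then there is a Borel map $I \mapsto m_I$, defined on the satisfiable instances on $V$ and commuting with all permutations of $V$, such that $m_I$ is a probability measure on $\Sol(I)$.
\end{prop}
\begin{proof}
We first fix some data that depend only on the template. List the subalgebras of $\aA$ with at least two elements as $D_1,\ldots,D_M$, in order of non-increasing size. For each $i$ fix a homomorphism $\psi_i$ of $D_i$ onto a simple algebra $B_i$. Since $B_i$ is not an obstruction, it has a proper unavoidable subalgebra or has no central relation. If it has a proper unavoidable subalgebra, fix one and call it $S_i$.

Let $I$ be satisfiable. Composing a solution with a retraction, we see that the set $R$ of solutions with values in the core is non-empty. It is a closed subalgebra of $\aA^V$. We shrink it in $M$ rounds. Write $R_v$ for the projection of the current set $R$ to the coordinate $v$. In round $i$, put
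\[
V_i = \{v \in V \mid R_v = D_i\},
\]
and let $\Psi: R \to B_i^{V_i}$ apply $\psi_i$ to the coordinates in $V_i$. The set $\Psi(R)$ is compact, and its projection to every finite subset of $V_i$ is a subdirect subalgebra. If $V_i$ is empty we do nothing. Otherwise there are two cases.

If $S_i$ is defined, replace $R$ with $\Psi^{-1}(S_i^{V_i})$. This set is non-empty by unavoidability and compactness.

If not, then $B_i$ has no central relation. By Lemma \ref{lem: uniform}, the uniform measures on the finite projections of $\Psi(R)$ are consistent. They define a probability measure on $\Psi(R)$. Sample a point $z$ from it and replace $R$ with $\Psi^{-1}(z)$.

In both cases the new set is a non-empty closed subalgebra, and its projection to each $v \in V_i$ is strictly smaller than $D_i$. Projections never grow, and every subalgebra that properly contains $D_i$ comes earlier in the list. By induction, after round $i$ no projection $R_v$ belongs to $\{D_1,\ldots,D_i\}$. So after round $M$ the set $R$ is a single random solution. Let $m_I$ be its law.

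Each round commutes with permutations of $V$. Each round is also a Borel transition kernel on closed subalgebras. Indeed, $V_i$ and the probabilities of cylinder events for $z$ are read from the finite projections of $R$. By compactness, a tuple $w$ on a finite set $W$ belongs to the projection of the new set iff, for every finite $W' \supset W$, it extends to a tuple of $R_{W'}$ that obeys the new restrictions on $W' \cap V_i$. Hence $I \mapsto m_I$ is Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The implication $(1) \Rightarrow (2)$ is trivial. Proposition \ref{prop: nonamenable} gives $(2) \Rightarrow (3)$, and Proposition \ref{prop: necessity} gives $(3) \Rightarrow (4)$. If (4) holds and $\nu$ is an invariant random instance, then $\int \delta_I \otimes m_I \, d\nu(I)$ is an invariant random solution, by Proposition \ref{prop: sufficiency}. So $(4) \Rightarrow (1)$. The two additional statements are Propositions \ref{prop: sufficiency} and \ref{prop: nonamenable}.
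\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: classes}]
(1) Composing with a retraction, we get a Mal'tsev operation $m$ of $\aA$. Let $R \subset B^2$ be a subdirect subalgebra that contains $\{c\} \times B$. Given $x, y \in B$, choose $y'$ with $(x,y') \in R$. Applying $m$ to $(x,y')$, $(c,y')$, $(c,y)$ gives $(x,y) \in R$. So no factor has a central relation.

(2) If there is a constant polymorphism, the core is a point. Otherwise $\tA$ is a core, and the only factor to examine is $\aA$ itself. If $\min$ is a polymorphism, then $\{0\}$ is unavoidable, as we see by taking the minimum of all tuples of a subdirect relation. The case of $\max$ is symmetric, and $x+y+z$ is Mal'tsev. If none of the three is a polymorphism, then by Post's classification \cite{Po41} all operations of $\aA$ preserve $\leq$ and $\neq$. The first relation is central, and the second avoids both $\{0\}^2$ and $\{1\}^2$.

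(3) If the graph is bipartite or has a loop, its core is a point or an edge, and an edge is preserved by $x+y+z \bmod 2$. Otherwise, by Bulatov's theorem \cite{Bu05}, $\aA$ has a two-element factor on which all operations are projections. As in (2), this factor is an obstruction.
\end{proof}

\begin{exampl}\label{ex: sign}
Let $A = \{-1,0,1\}$, with the order $\leq$, the three singletons, and the relations
\[
T = \{(x,y,z) \mid x+y+z \leq -1\}, \qquad -T.
\]
The last two come from \cite{KOTYZ12}. Every operation $\sgn(x_1+\cdots+x_k)$ is a polymorphism. To check this for $T$, note that a sum of tuples from $T$ has a negative total, and that any two of its coordinates have a non-positive sum. So either one coordinate is positive and the other two are negative, or all are non-positive and one is negative.

A subalgebra that contains $1$ and $-1$ therefore contains $0$. Hence every proper subalgebra lies in $\{0,1\}$ or in $\{-1,0\}$, and is avoided by $T$ or by $-T$. Since $\leq$ is central, $\aA$ is an obstruction. On the other hand, this template has a commutative binary polymorphism and 2-SAT has none. So it cannot simulate 2-SAT by a primitive positive construction in the sense of \cite{BOP18}.
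\end{exampl}

It remains to prove decidability. We make a polymorphism canonical by means of a Ramsey theorem, an idea taken from \cite{BPT13}. A surjection $[N] \to [l]$ is {\em rigid} if its values first appear in the order $1,2,\ldots,l$. The Graham--Rothschild theorem \cite{GR71} says the following. Given $l \leq K$ and a finite set of colours, for all large $N$ every colouring of the rigid surjections $[N] \to [l]$ admits a rigid $q: [N] \to [K]$ such that all $\pi \circ q$, with $\pi: [K] \to [l]$ rigid, have the same colour. Applying it repeatedly, we can do this for all $l \leq K$ at once.

\begin{proof}[Proof of Theorem \ref{thm: decidable}]
Replace $\tA$ with its core and add all singletons as relations. The polymorphisms are now exactly the operations of $\aA$. A subset of $A^n$ of size $k$ is a subalgebra iff it is closed under $\Pol_k(\tA)$. So we can compute all factors, their subalgebras and their central relations. We need to decide whether a subalgebra $S$ of a factor $B = \psi(D)$, where $D$ is a subalgebra of $\aA$, is unavoidable.

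Call a word $a \in D^k$ {\em full} if $\psi \circ a$ takes every value in $B$. Call a $k$-ary polymorphism $t$ {\em good} if $\psi(t(a)) \in S$ for every full $a \in D^k$. Then $S$ is unavoidable iff good polymorphisms exist in every arity. Indeed, a good polymorphism applied to all the tuples of a subdirect subalgebra of $B^n$ gives a tuple in $S^n$. Conversely, let $Y$ be the set of surjections $[k] \to B$. If $Y$ is empty, every $k$-ary polymorphism is good. Otherwise the tuples $(t(b))_{b \in Y}$, for $t \in \Pol_k(\tA)$, form a subdirect subalgebra of $B^Y$, and an element of it that lies in $S^Y$ comes from a good $t$.

For a word $a$ let $\fo(a)$ be the list of its distinct letters in order of first occurrence. Let $K$ be the maximum of $|A|$ and the sizes of the relations $R_j$. We claim that $S$ is unavoidable iff there is a good $K$-ary polymorphism $u$ such that $u(a)$ depends only on $\fo(a)$. This is a finite condition, so the claim proves the theorem.

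Suppose that $u(a) = c(\fo(a))$ is such a polymorphism. The same formula defines a map $A^k \to A$ for every $k$. In a list of tuples from $R_j$ we can delete the repeated tuples and then repeat the last one until the length is $K$. This does not change $\fo$ in any coordinate. So these maps are polymorphisms, and they are good.

Suppose now that $S$ is unavoidable, and take a good $t$ of large arity $N$. Colour each rigid $p: [N] \to [l]$, $l \leq K$, by the minor $t^p$. The number of colours does not depend on $N$. Choose a rigid $q: [N] \to [K]$ such that $t^{\pi \circ q} = t_l$ depends only on $l$, for rigid $\pi: [K] \to [l]$. The polymorphism $u = t^q$ is good, since $q$ is onto. Every $a \in A^K$ can be written as $\fo(a) \circ \pi$ with $\pi$ rigid, and then $u(a) = t_l(\fo(a))$.
\end{proof}

\section{Constraints on orders}\label{sec: orders}

We let a group act on orders by left translations. This is conjugate, by inversion, to the action used in \cite{Al22}. An invariant random total preorder on $G$ becomes an invariant random total order when its ties are broken by independent uniform labels. So, to extend an invariant random partial order $\sqsubset$, it is enough to couple it invariantly with a total preorder in which $x$ is strictly below $y$ whenever $x \sqsubset y$.

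A relation is {\em pp-definable} in $\tB$ if it can be defined from the relations of $\tB$ and equality by conjunction and existential quantification. Put
\begin{align*}
\Betw &= \{(x,y,z) \mid x<y<z \text{ or } z<y<x\},\\
\Cyc &= \{(x,y,z) \mid x<y<z \text{ or } y<z<x \text{ or } z<x<y\}.
\end{align*}
Let $\Sep(x,y,z,w)$ mean that the four points are distinct and that exactly one of $z,w$ lies between $x$ and $y$.

\begin{theor}[Bodirsky--K\'ara \cite{BK08}, \cite{BK10}; see also \cite{Bo21}]\label{thm: BK}
Let $\tB$ be a temporal template with no constant polymorphism. Then one of the relations $<$, $\Betw$, $\Cyc$, $\Sep$ is pp-definable in $\tB$, or the relations of $\tB$ are invariant under all permutations of $\Q$. In the latter case, either $\tB$ has an injective binary polymorphism, or every relation invariant under all permutations of $\Q$ is pp-definable in $\tB$.
\end{theor}

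\begin{lem}\label{lem: pp}
Let $\tB'$ be a temporal template whose relations are pp-definable in $\tB$, and suppose that none of them has two coordinates that always agree. If $G$ has the $\tB$-solution property, then it has the $\tB'$-solution property.
\end{lem}
\begin{proof}
By the assumption on coordinates, equalities can be eliminated from the definitions by substitution. Add to $V$ a new variable for each possible $\tB'$-constraint on $V$ and each quantified variable of its definition. This gives a countable $G$-set. Replace every constraint of a random $\tB'$-instance with its definition. The result is an invariant random $\tB$-instance. Couple an invariant random solution of it with the original instance, and restrict the solution to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: temporal}]
In case (1), the preorder in which all variables are tied solves every satisfiable instance.

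In case (2), given a satisfiable instance, call two variables equivalent if they are tied in every solution. Consider one constraint. Choose finitely many satisfying maps $V \to \Q$ that together separate all inequivalent pairs of its variables, and combine them by the injective polymorphism. We get a satisfying map under which two of these variables agree iff they are equivalent. The relation is invariant under all permutations of $\Q$, so any linear order on the equivalence classes satisfies the constraint. Ordering the classes by independent uniform labels gives a random solution whose law depends on the instance in a Borel and equivariant way.

Suppose that neither case holds. In view of Lemma \ref{lem: amenable}, we must show that a non-amenable group $G$ has no $\tB$-solution property. We use Theorem \ref{thm: BK} and Lemma \ref{lem: pp}. Add to $G$ two variables $p_0, p_1$ that are fixed by the action.

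First assume that all permutation invariant relations are pp-definable. By Theorem \ref{thm: main} and Corollary \ref{cor: classes}(2), there is an invariant random 2-SAT instance on $G$ with no invariant random solution. Replace each clause ``$x=a$ or $y=b$'' with the constraint
\[
p_0 \neq p_1 \ \text{ and } \ (x = p_a \text{ or } y = p_b).
\]
The new instance is satisfiable. A solution of it equivariantly gives a solution of the old one, in which $x$ has value $1$ iff it is tied with $p_1$. So the new instance has no invariant random solution.

Otherwise one of the four order relations is pp-definable. Let $\sqsubset$ be the random partial order of Theorem \ref{thm: alpeev}. For every pair $x \sqsubset y$ impose, respectively,
\[
x<y, \qquad \Betw(p_0,x,y), \qquad \Cyc(p_0,x,y), \qquad \Sep(p_0,x,p_1,y).
\]
The instance is satisfied by placing $p_0 < p_1$ below a linear extension of $\sqsubset$. We use two operations on total preorders. To {\em reflect at $p$} is to reverse the preorder among the elements strictly below $p$. To {\em cut at $p$} is to move these elements above all the others.

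In the first case we leave the solution as it is. In the second we reflect it at $p_0$, and in the third we cut it at $p_0$. In the fourth we cut it at $p_0$, which preserves $\Sep$ and makes $p_0$ least, so that $\Betw(p_1,x,y)$ holds; then we reflect it at $p_1$. Each time we obtain, equivariantly, a total preorder on $G$ in which $x$ is strictly below $y$ whenever $x \sqsubset y$. An invariant random solution would therefore give an extension of $\sqsubset$, which is impossible.
\end{proof}

The proof of Proposition \ref{prop: free} descends from a free action to a non-free one by taking a minimum over each fiber. The same idea answers the lifting question of \cite{Al22}. The {\em lift} of a partial order $\sqsubset$ along a map $\pi$ is the order in which $x$ is below $y$ iff $\pi(x) \sqsubset \pi(y)$.

\begin{prop}
Let $\pi: G \to H$ be an epimorphism of countable groups. If an invariant random partial order on $H$ has no invariant random total extension, then neither does its lift to $G$.
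\end{prop}
\begin{proof}
Let $\sqsubset$ be the random order on $H$, and suppose that $\prec$ is an invariant random total extension of its lift. For $h \in H$ put
\[
L(h) = \{z \in G \mid z \preceq x \text{ for some } x \in \pi^{-1}(h)\}.
\]
These sets are initial segments of $\prec$, so inclusion between them defines a total preorder on $H$. It depends on $\prec$ equivariantly, and so its joint law with $\sqsubset$ is $H$-invariant. If $h \sqsubset h'$, then every element of $\pi^{-1}(h')$ lies above all of $\pi^{-1}(h)$, and hence $L(h) \subsetneq L(h')$. Breaking ties, we get an extension of $\sqsubset$.
\end{proof}

\end{document}
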